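\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bz}{\boldsymbol{0}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\bth}{\boldsymbol{\theta}}

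\begin{document}
\begin{center}
\large{\textbf{Adaptive Supremum Norm Contraction in One Coefficient at a Time: A Short Proof for Wavelet Spike-and-Slab Regression}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Yoo, Rivoirard and Rousseau on adaptive supremum norm contraction of wavelet spike-and-slab posteriors, for a regression function and its derivatives, with unknown error variance. The conditional posterior of a single coefficient bounds its error in terms of its interaction with the other coefficients. Diagonal dominance of the Gram matrix then absorbs the interaction. No tests, entropy bounds or preliminary $L_2$-rate are needed. In dimension two or more the original design condition cannot be met, and the original smoothness class is too large for the stated rate. Our proof covers every dimension once these two points are corrected, for grids and for uniform random designs. In dimension one it also shows that a finer truncation removes the lower limit on the smoothness.
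\end{abstract}

\noindent\textbf{Keywords:} Supremum norm, Adaptive posterior contraction, Nonparametric regression, Spike-and-slab, Full conditional distribution, Diagonal dominance.\\

\noindent\textbf{MSC2010 classifications:} Primary 62G08; secondary 62G05, 62G20

\section{Introduction}
Suppose that we observe
\begin{align}\label{eq:model}
Y_i=f(\bX_i)+\varepsilon_i,\qquad i=1,\dotsc,n,
\end{align}
where the design points $\bX_i$ lie in $[0,1]^d$, the errors are independent $\mathrm{N}(0,\sigma^2)$ variables, and neither $f$ nor $\sigma$ is known. We ask how fast a posterior distribution concentrates around $f$ and its mixed partial derivatives in the supremum norm, when the prior does not use the smoothness of $f$.

For known smoothness, supremum norm rates were obtained by Gin\'e and Nickl \cite{gn2011}, Castillo \cite{castillo2014} and Yoo and Ghosal \cite{yg2016}. Hoffmann et al.~\cite{hrs} showed that a wavelet spike-and-slab prior adapts in the white noise model, where the posterior is a product measure. Yoo et al.~\cite{yrr} treated the model \eqref{eq:model}, where it is not, and their Theorem 4.2 is our subject. Later, Naulet \cite{naulet} handled density estimation, using tests and a preliminary Hellinger rate. Ro\v{c}kov\'a and Rousseau \cite{rr} obtained spatial adaptation in univariate regression with Haar wavelets and known variance; their spike-and-slab result asks for smoothness above $1/2$.

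The difficulty in \eqref{eq:model} is that the likelihood couples each coefficient to the others through an interaction term $e_\nu$. In \cite{yrr} this term is shown to be negligible before the individual coefficients are examined. That requires an $L_2$-contraction theorem, with its tests, sieves and entropy bounds, followed by a balancing of discretization and truncation errors.

We do not bound $e_\nu$ in advance. Whatever its value, the conditional posterior of the $\nu$th coefficient gives for its error $\Delta_\nu$ the inequality
\begin{align*}
|\Delta_\nu|\leq C\sqrt{\log n/n}+4|e_\nu|.
\end{align*}
If errors are measured from the least squares projection of the true function, then $\be$ is exactly the off-diagonal part of the Gram matrix applied to $\bD$. Hence $\|\be\|_\infty=o(1)\|\bD\|_\infty$, and the last term moves to the left hand side. The same conditional posterior shows that small coefficients are set to zero, and a geometric series finishes the proof.

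Several ingredients are borrowed. The thresholding description of the posterior and the level-dependent bound on the noise come from \cite{hrs}. Completing the square in one coefficient and estimating Gram entries by integration by parts are as in \cite{yrr}. Absorbing the off-diagonal terms is familiar from the $\ell_\infty$-analysis of the Lasso by Lounici \cite{lounici}; see Castillo et al.~\cite{csv} for posteriors under mutual coherence. Comparing a fit with a local modification of itself is used for least squares estimators in \cite{shz,peng}. Stability of least squares projections in the supremum norm goes back to Huang \cite{huang} for splines and Chen and Christensen \cite{cc} for wavelets, and we reprove the case we need.

The scope of the result needs a comment. For $d=1$ we prove the theorem of \cite{yrr} under its own hypotheses, with constants uniform over the whole range of smoothness. For $d\geq2$ that theorem holds only vacuously, because no sequence of designs satisfies its discrepancy condition. Changing the design is not enough: over the smoothness ball defined in \cite{yrr}, the stated rate fails for every design. We therefore work in all dimensions with the class given by the approximation bound that \cite{yrr} use for their ball, and with designs that include their regular grid. The rates, the range of adaptation and the probability bound are unchanged.

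Section \ref{sec:notation} fixes notation and Section \ref{sec:prior} describes the prior and the assumptions. Section \ref{sec:result} states the results and compares them with \cite{yrr}. Section \ref{sec:proof} contains the proofs, and Section \ref{sec:lemma} the one technical lemma, which concerns the design.

\section{Notations}\label{sec:notation}
Throughout, $t_n=\sqrt{\log n/n}$. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L_2([0,1]^d)$, and $\langle g,h\rangle_n=n^{-1}\sum_ig(\bX_i)h(\bX_i)$, with seminorm $\|\cdot\|_n$. The vectors $\bY$ and $\beps$ are regarded as functions on the design. For a matrix, $\|\cdot\|_\infty$ is the largest absolute row sum. For a multi-index, $|\bj|=\sum_lj_l$, and $D^{\br}$ is the mixed partial derivative of order $\br\in\mathbb{N}_0^d$.

The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to constants. Constants and $o(1)$ terms may depend on $d$, the wavelets, the true variance and the constants in the assumptions. They do not depend on the true function or, except in Proposition \ref{prop:low}, on its smoothness. In the proofs $n$ is taken large enough, with the same uniformity.

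\section{Wavelets, prior and assumptions}\label{sec:prior}
We use the $\eta$-regular boundary corrected wavelets of Cohen et al.~\cite{cdv}, with $\eta\geq1$; see also Section 4.3.5 of \cite{gn2016}. Only the following facts are needed. There are nested spaces $V_j$, with dense union in $L_2([0,1])$, and orthonormal bases $\{\varphi_{j,k}\}$ of $V_j$ and $\{\psi_{j,k}\}$ of $V_{j+1}\ominus V_j$, where $0\leq k<2^j$. If $\chi$ is $\varphi_{j,k}$ or $\psi_{j,k}$, then
\begin{align}\label{eq:wav}
\chi(x)=0\ \text{ for }|x-k2^{-j}|>C2^{-j},\qquad\|\chi^{(r)}\|_\infty\leq C2^{(r+1/2)j}\ \text{ for }0\leq r<\eta+1.
\end{align}
In direction $l$ we fix a coarsest resolution $N_l$ and take the functions $\psi_{j,k}$ with $j\geq N_l$, together with the $\varphi_{N_l,k}$, which we count as level $N_l-1$. Their tensor products form an orthonormal basis $\{\psi_\nu\}$, indexed by $\nu=(\bj,\bk)$, with at most $2^{|\bj|+d}$ elements at level $\bj$. Let $\Lambda_0$ index the products of father wavelets alone.

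Let $K_j^l$ be the $L_2$-projection onto $V_j$, acting in the variable $x_l$, and let $K_{\bW}=K^1_{W_1}\cdots K^d_{W_d}$. Since boundedly many supports overlap at each level, \eqref{eq:wav} gives
\begin{align}\label{eq:level}
\|\psi_{\bj,\bk}\|_1\lesssim2^{-|\bj|/2},\qquad\Big\|\sum_{\bk}|\psi_{\bj,\bk}|\Big\|_\infty\lesssim2^{|\bj|/2}.
\end{align}
Expanding in the $\varphi_{j,k}$ shows likewise that the $K_j^l$ are uniformly bounded in the supremum norm, and that for $r_l<\eta+1$,
\begin{align}\label{eq:proj}
\|D^{\br}K_{\bW}h\|_\infty\lesssim2^{\sum_lr_lW_l}\|h\|_\infty,\qquad\|h-K_{\bW}h\|_\infty\lesssim\sum_{l=1}^d\|h-K^l_{W_l}h\|_\infty,
\end{align}
the second bound by telescoping.

Let $\Lambda=\{\nu:j_l<J\text{ for all }l\}$, a set of $q=2^{dJ}$ indices, and let $V$ be the span of the corresponding $\psi_\nu$. The prior $\Pi$ is that of \cite{yrr}:
\begin{align}\label{eq:prior}
f=\sum_{\nu\in\Lambda}\theta_\nu\psi_\nu,\qquad\theta_\nu\sim\pi_\nu=(1-\omega_\nu)\delta_0+\omega_\nu p,\qquad\sigma\sim\pi_\sigma,
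\end{align}
with all these variables independent. Here $\pi_\sigma$ is a positive continuous density on $(0,\infty)$. The slab density satisfies $p\leq p_{\max}$ on $\mathbb{R}$ and $p\geq p_{\min}>0$ on $[-R_0,R_0]$. We take $\omega_\nu=1$ on $\Lambda_0$, and elsewhere
\begin{align*}
n^{-\lambda}\leq\omega_\nu\leq\min\{2^{-(1+\mu)|\bj|},1/2\}
\end{align*}
for some $\lambda>0$ and $\mu>1/2$. The direction-dependent exponents $\mu_l$ of \cite{yrr} are covered by $\mu=\min_l\mu_l$. Unless stated otherwise, the truncation is
\begin{align}\label{eq:trunc}
q=2^{dJ}\asymp\sqrt{n/\log n}=1/t_n.
\end{align}
In \cite{yrr} only this total size is prescribed. We share it equally among the directions, a choice that does not involve the smoothness.

\begin{definition}[Anisotropic smoothness class]
For $\ba\in(0,\eta+1)^d$ and $R,B>0$, let $\mathcal{H}^{\ba}(R,B)$ be the set of continuous functions $g$ on $[0,1]^d$ such that $\sup_\nu|\langle g,\psi_\nu\rangle|\leq R$ and
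\begin{align}\label{eq:class}
\|g-K_j^lg\|_\infty\leq B2^{-\alpha_lj}\qquad\text{for all }j\geq N_l,\ l=1,\dotsc,d.
\end{align}
\end{definition}

Condition \eqref{eq:class} is the usual way of expressing smoothness $\alpha_l$ in $x_l$, uniformly in the other variables. For $d=1$ the class contains the Besov ball of \cite{yrr}; see Section \ref{sec:compare}.

\begin{assumption}\label{ass}
The data follow \eqref{eq:model} with $f=f_0$ and a fixed $\sigma=\sigma_0>0$, and the design is of one of two kinds.
\begin{itemize}
\item[(F)] $n=m^d$, and the design is the Cartesian product of $d$ lists of $m$ points in $[0,1]$. The empirical distribution function $F$ of each list satisfies $\sup_x|F(x)-x|=O(1/m)$.
\item[(R)] The $\bX_i$ are independent and uniform on $[0,1]^d$, and independent of the errors.
\end{itemize}
\end{assumption}

We denote probability and expectation under this assumption by $P_0$ and $\mathrm{E}_0$. An assertion about $(\bth,\sigma)$ holds \emph{with high posterior probability} if the set $S$ on which it fails satisfies $\mathrm{E}_0\Pi(S|\bY)\leq n^{-c}$ for some $c>0$ and all large $n$.

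\section{Adaptive posterior contraction}\label{sec:result}
All that we need to know about the posterior is contained in one proposition. Fix a design and a function $\bar f=\sum_{\nu\in\Lambda}\bar\theta_\nu\psi_\nu$ that does not depend on the errors. For $\nu,\nu'\in\Lambda$ put
\begin{align}\label{eq:e}
\begin{gathered}
G_{\nu\nu'}=\langle\psi_\nu,\psi_{\nu'}\rangle_n,\qquad b_\nu=\langle\bar f-f_0,\psi_\nu\rangle_n,\\
\Delta_\nu=\theta_\nu-\bar\theta_\nu,\qquad e_\nu=b_\nu+\sum_{\nu'\neq\nu}G_{\nu\nu'}\Delta_{\nu'}.
\end{gathered}
\end{align}
The interaction $e_\nu$ does not depend on $\theta_\nu$. The proposition asks nothing of the off-diagonal entries of $\bG$, and it does not use \eqref{eq:trunc}.

\begin{proposition}\label{prop:key}
Suppose that $q=o(n/\log n)$ and $\|\bar f-f_0\|_\infty=o(1)$, and that $1/2\leq G_{\nu\nu}\leq2$ and $|\langle f_0,\psi_\nu\rangle|\leq R_0-1/2$ for all $\nu\in\Lambda$. Then there are constants $C,\gamma>0$ such that, with high posterior probability,
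\begin{itemize}
\item[(i)] $|\Delta_\nu|\leq Ct_n+4|e_\nu|$ for every $\nu\in\Lambda$;
\item[(ii)] $\theta_\nu=0$ for every $\nu\in\Lambda\setminus\Lambda_0$ with $|\bar\theta_\nu|+|e_\nu|\leq\gamma t_n$.
\end{itemize}
\end{proposition}

Let $\alpha^*=d/\sum_l\alpha_l^{-1}$. The range of adaptation and the rates are those of \cite{yrr}:
\begin{gather*}
\mathbb{A}_{\br}=\left\{\ba:\frac{2(r_l+1)\alpha^*d}{2\alpha^*+d}<\alpha_l<\eta+1,\ l=1,\dotsc,d\right\},\\
\epsilon_{n,\br}=(n/\log n)^{-\alpha^*\{1-\sum_lr_l/\alpha_l\}/(2\alpha^*+d)}.
\end{gather*}

\begin{theorem}[Adaptive $L_\infty$-contraction]\label{th:main}
Let Assumption \ref{ass} and \eqref{eq:trunc} hold, and let $0<R\leq R_0-1/2$ and $B>0$. There are constants $M,\xi>0$ such that the following hold for all $n\geq3$.

\noindent(a) For the regression function,
\begin{align*}
\sup_{\ba\in\mathbb{A}_{\bz}}\sup_{f_0\in\mathcal{H}^{\ba}(R,B)}\mathrm{E}_0\Pi\big(\|f-f_0\|_\infty>M\epsilon_{n,\bz}\,\big|\,\bY\big)\leq\frac{(\log n)^d}{n^\xi}.
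\end{align*}
(b) For every $\br\neq\bz$ with $r_l<\eta+1$, $l=1,\dotsc,d$,
\begin{align*}
\sup_{\ba\in\mathbb{A}_{\br}}\sup_{f_0\in\mathcal{H}^{\ba}(R,B)}\mathrm{E}_0\Pi\big(\|D^{\br}f-D^{\br}f_0\|_\infty>M\epsilon_{n,\br}\,\big|\,\bY\big)\leq\frac{(\log n)^d}{n^\xi}.
\end{align*}
\end{theorem}

\subsection{Discussion on the original statement}\label{sec:compare}
Theorem 4.2 of \cite{yrr} asserts (a) and (b) over the ball $\mathcal{B}^{\ba}_{\infty,\infty}(R)$ of continuous functions $g$ with
\begin{align}\label{eq:besov}
\max_{\nu\in\Lambda_0}|\langle g,\psi_\nu\rangle|+\sup_{\nu\notin\Lambda_0}2^{\sum_l\alpha_lj_l\left(\frac1d+\frac1{2\alpha^*}\right)}|\langle g,\psi_\nu\rangle|\leq R.
\end{align}
It is stated for fixed designs whose $d$-variate empirical distribution function $F_n$ satisfies
\begin{align}\label{eq:disc}
\sup_{\boldsymbol{x}\in[0,1]^d}|F_n(\boldsymbol{x})-x_1\cdots x_d|=O(1/n).
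\end{align}

\begin{corollary}\label{cor:yrr}
Theorem 4.2 of \cite{yrr} holds as stated.
\end{corollary}
\begin{proof}
For $d=1$, condition \eqref{eq:disc} is (F), and every $\alpha\in\mathbb{A}_r$ exceeds $1/2$. By \eqref{eq:level}, a function $g$ satisfying \eqref{eq:besov} has a uniformly convergent wavelet series and $\|g-K_j^1g\|_\infty\lesssim R\sum_{i\geq j}2^{-\alpha i}\lesssim R2^{-\alpha j}$. Thus $\mathcal{B}^\alpha_{\infty,\infty}(R)\subset\mathcal{H}^\alpha(R,CR)$ with $C$ independent of $\alpha$, and Theorem \ref{th:main} applies.

For $d\geq2$, Roth's theorem \cite{roth} states that the left hand side of \eqref{eq:disc} is at least $c_d(\log n)^{(d-1)/2}/n$ for every set of $n$ points, where $c_d>0$. So no sequence of designs satisfies the hypothesis.
\end{proof}

The regular grid, offered in \cite{yrr} as an example of \eqref{eq:disc}, does satisfy (F). One might therefore hope to keep the ball \eqref{eq:besov} for $d\geq2$ and change only the design. This is impossible.

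\begin{proposition}\label{prop:false}
Let $d\geq2$ and $\mathbb{A}_{\bz}\neq\emptyset$. Allow any design, and any truncation levels $J_l\geq N_l$ with $\prod_l2^{J_l}\asymp1/t_n$. There is an $\ba\in\mathbb{A}_{\bz}$ such that, for all $R,M>0$ and all large $n$,
\begin{align*}
\sup_{f_0\in\mathcal{B}^{\ba}_{\infty,\infty}(R)}\mathrm{E}_0\Pi\big(\|f-f_0\|_\infty>M\epsilon_{n,\bz}\,\big|\,\bY\big)=1.
\end{align*}
\end{proposition}

The reason is that \eqref{eq:besov} describes mixed smoothness: when all $\alpha_l$ equal $\alpha$, it gives only smoothness $\alpha/d$ along each axis. The argument of \cite{yrr} relies on the bound $\|g-K_{\bW}g\|_\infty\lesssim\sum_l2^{-\alpha_lW_l}$ of their Proposition 3.3, which fails on this ball when $d\geq2$. That bound, for all $\bW$, is equivalent to \eqref{eq:class} up to constants. One direction is \eqref{eq:proj}. For the other, write $g-K_j^lg=(I-K_j^l)(g-K_{\bW}g)$ with $W_l=j$, and let the remaining $W_i$ tend to infinity. So Theorem \ref{th:main} covers the members of \eqref{eq:besov} for which that bound is valid.

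\subsection{Discussion on the lower limit of adaptation}
For $d=1$, the set $\mathbb{A}_0$ requires $\alpha>1/2$. Section 4.1 of \cite{yrr} asks whether a limit of this kind is intrinsic to Bayesian procedures. For the present model and prior it disappears when more levels are kept.

\begin{proposition}\label{prop:low}
Let $d=1$, let the design satisfy (F), and replace \eqref{eq:trunc} by $2^J\asymp n/(\log n)^2$. For every $0<\alpha<\eta+1$, $0<R\leq R_0-1/2$ and $B>0$, there is an $M$ such that $\|f-f_0\|_\infty\leq M\epsilon_{n,0}$ with high posterior probability, uniformly over $f_0\in\mathcal{H}^\alpha(R,B)$.
\end{proposition}

\section{Proofs}\label{sec:proof}
\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem \ref{th:main}]
We treat (a) as the case $\br=\bz$ of (b). Put
\begin{align*}
a=\frac{d}{2\alpha^*}=\sum_l\frac1{2\alpha_l},\qquad a_0=\frac d{2\eta+2},\qquad\rho=\sum_l\frac{r_l}{\alpha_l},
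\end{align*}
and define the real number $L$ by $t_n=2^{-(1+a)L}$, so that $\epsilon_{n,\br}=2^{-(1-\rho)L}$. The lower bound in $\mathbb{A}_{\br}$ reads $(r_l+1)/\alpha_l<(1+a)/d$. Together with $\alpha_l<\eta+1$ and \eqref{eq:trunc}, it gives
\begin{align}\label{eq:range}
a_0<a<1-\rho,\qquad2^{-\alpha_lJ}\asymp t_n^{\alpha_l/d}\leq2^{-L},
\end{align}
the first statement by summing over $l$. In particular $L\to\infty$ uniformly in $\ba$.

Lemma \ref{lem:design} below provides a projection $\bar f\in V$ of $f_0$ such that
\begin{gather}
\|\bG-\bI\|_\infty=o(1),\qquad\|\bb\|_\infty=o(t_n),\label{eq:gram}\\
\|\bar f-f_0\|_\infty\lesssim\sum_l2^{-\alpha_lJ},\qquad\|\bar f-K_j^l\bar f\|_\infty\lesssim2^{-\alpha_lj}\quad(j\geq N_l).\label{eq:bar}
\end{gather}
Under (R) we condition on a design for which these hold, at a cost of $1/n$ in probability. Proposition \ref{prop:key} applies, and we fix any $\bth$ satisfying its conclusions (i) and (ii).

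\medskip\noindent\emph{Coefficients.} By \eqref{eq:e} and \eqref{eq:gram}, $\|\be\|_\infty\leq o(1)\|\bD\|_\infty+o(t_n)$. Inserting this in (i) yields $\|\bD\|_\infty\lesssim t_n$, and then $\|\be\|_\infty=o(t_n)$. By (ii), $\theta_\nu=0$ whenever $\nu\notin\Lambda_0$ and $|\bar\theta_\nu|\leq\gamma t_n/2$. Therefore
\begin{align}\label{eq:oracle}
|\Delta_\nu|\lesssim t_n\quad(\nu\in\Lambda),\qquad|\Delta_\nu|\lesssim|\bar\theta_\nu|\quad(\nu\in\Lambda\setminus\Lambda_0).
\end{align}
If $j_l\geq N_l$, then $\psi_\nu$ is orthogonal to $K^l_{j_l}\bar f$, so \eqref{eq:level} and \eqref{eq:bar} give
\begin{align}\label{eq:decay}
|\bar\theta_\nu|\leq\|\psi_\nu\|_1\|\bar f-K_{j_l}^l\bar f\|_\infty\lesssim2^{-|\bj|/2-\alpha_lj_l}.
\end{align}
Write $[\bj]=\max_l\alpha_lj_l$. By \eqref{eq:level}, \eqref{eq:oracle} and \eqref{eq:decay}, the part of $f-\bar f$ at level $\bj$ has supremum norm $\lesssim2^{|\bj|/2}t_n$, and also $\lesssim2^{-[\bj]}$ when $[\bj]\geq L$.

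\medskip\noindent\emph{Summation.} For $u=L,L+1,\dotsc$, let $Q_u=K_{\bW}$ with $W_l=\lceil u/\alpha_l\rceil$. This projection keeps exactly the levels with $[\bj]<u$. For fixed $0<s\leq1$, summing a geometric series in each direction gives $\sum_{[\bj]<u}2^{s|\bj|/2}\lesssim2^{sau}$. We use this first with $s=1$, and then with $s=a_0/4$ and the inequality $\min(x,y)\leq x^sy^{1-s}$:
\begin{align*}
\|Q_L(f-\bar f)\|_\infty&\lesssim t_n2^{aL}=2^{-L},\\
\|(Q_{u+1}-Q_u)(f-\bar f)\|_\infty&\lesssim(t_n2^{au})^s2^{-(1-s)u}=2^{-u+s(1+a)(u-L)}\leq2^{-u+a_0(u-L)/2}.
\end{align*}
The function $g=\bar f-f_0$ obeys the same two bounds. Indeed, $\|g\|_\infty\lesssim2^{-L}$ by \eqref{eq:range} and \eqref{eq:bar}, while $\|g-Q_ug\|_\infty\lesssim2^{-u}$ by \eqref{eq:proj}, \eqref{eq:class} and \eqref{eq:bar}. So they hold for $h=f-f_0$, and
\begin{align*}
h=Q_Lh+\sum_u(Q_{u+1}-Q_u)h
\end{align*}
with uniform convergence. The $u$th summand lies in the range of $Q_{u+1}$, so by \eqref{eq:proj} applying $D^{\br}$ to it costs a factor $\lesssim2^{\rho u}$. Since $1-\rho>a_0$,
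\begin{align*}
\|D^{\br}h\|_\infty\lesssim2^{-(1-\rho)L}\Big(1+\sum_{i\geq0}2^{-(1-\rho-a_0/2)i}\Big)\lesssim\epsilon_{n,\br}.
\end{align*}
The series of lower order derivatives converge uniformly as well, which justifies termwise differentiation.

This proves the theorem for all $n$ beyond some $n_0$. Decreasing $\xi$ until $n_0^\xi\leq\log3$ makes the bound trivial for $3\leq n\leq n_0$.
\end{proof}

\subsection{The posterior of one coefficient given the others}
We use twice the following form of Bayes' formula. For a prior $\pi$, a likelihood $\mathcal{L}$ and sets $S,T$,
\begin{align}\label{eq:bayes}
\pi(S|\bY)\leq\frac{\sup_S\mathcal{L}}{\pi(T)\inf_T\mathcal{L}}.
\end{align}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Decreasing $\mu$ if necessary, write $\mu=1/2+3\kappa$ with $0<\kappa<1/6$. Let $0<\gamma\leq1/2$ be a constant, to be fixed in Step 3. Note that $|\bar\theta_\nu|\leq R_0-1/2+\|\bar f-f_0\|_\infty\leq R_0-1/4$.

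The variables $Z_\nu=\sigma_0^{-1}\sqrt{n/G_{\nu\nu}}\,\langle\beps,\psi_\nu\rangle_n$ are standard normal. Let $\beps^\perp$ be the residual of $\beps$ after least squares projection onto $V$. Both $n\|\beps\|_n^2/\sigma_0^2$ and $n\|\beps^\perp\|_n^2/\sigma_0^2$ are chi-square variables, with between $n-q$ and $n$ degrees of freedom. Let $\Omega$ be the event that both are within $n^{3/4}$ of their means and that
\begin{align}\label{eq:noise}
Z_\nu^2\leq2\log(2^{|\bj|}n^\kappa)\qquad\text{for all }\nu\in\Lambda.
\end{align}
There are $O((\log n)^d)$ levels, so Chebyshev's inequality and the Gaussian tail bound give $P_0(\Omega^c)\lesssim(\log n)^dn^{-\kappa}$. From now on we work on $\Omega$. There $Z_\nu^2\leq4\log n$, and both $\|\beps\|_n$ and $\|\beps^\perp\|_n$ equal $\sigma_0+o(1)$.

\medskip\noindent\emph{Step 1: the variance.} With $\tau=\sigma_0^2/\sigma^2$, the likelihood is proportional to
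\begin{align*}
\mathcal{L}=\exp\left\{-\frac n2\left(\tau\frac{\|\bY-f\|_n^2}{\sigma_0^2}-\log\tau\right)\right\}.
\end{align*}
Every $f\in V$ satisfies $\|\bY-f\|_n\geq\|\beps^\perp\|_n-\|\bar f-f_0\|_\infty=\sigma_0-o(1)$. On the set $T=\{\|\bD\|_\infty\leq1/n,\ |\sigma-\sigma_0|\leq1/n\}$ we have
\begin{align*}
\|\bY-f\|_n\leq\|\beps\|_n+\|\bar f-f_0\|_\infty+\sqrt2\,q/n=\sigma_0+o(1).
\end{align*}
Moreover $\Pi(T)\gtrsim n^{-1}(2p_{\min}n^{-\lambda-1})^q=e^{-o(n)}$. By \eqref{eq:bayes},
\begin{align*}
\frac2n\log\Pi(|\tau-1|>\gamma\,|\bY)\leq1+o(1)-\inf_{|\tau-1|\geq\gamma}\{(1-o(1))\tau-\log\tau\}.
\end{align*}
By convexity the infimum is attained at $1-\gamma$ or $1+\gamma$, where $\tau-\log\tau>1$. Hence $\Pi(|\tau-1|>\gamma\,|\bY)\leq e^{-cn}$ for some $c>0$.

\medskip\noindent\emph{Step 2: assertion (i).} Fix $\nu$. Condition on all the other coefficients and on a value of $\sigma$ with $|\tau-1|\leq\gamma$. Since $\langle\bY-f,\psi_\nu\rangle_n=\langle\beps,\psi_\nu\rangle_n-e_\nu-G_{\nu\nu}\Delta_\nu$, the conditional posterior of $\theta_\nu$ is proportional to $\ell(x)\,\pi_\nu(dx)$, where
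\begin{align*}
\ell(x)=e^{-(x-y)^2/(2v^2)},\qquad y=\bar\theta_\nu+\frac{\sigma_0Z_\nu}{\sqrt{nG_{\nu\nu}}}-\frac{e_\nu}{G_{\nu\nu}},\qquad v^2=\frac{\sigma^2}{nG_{\nu\nu}}\leq\frac{4\sigma_0^2}n.
\end{align*}
Put $H=\sigma_0\sqrt{8(\lambda+3)}$ and
\begin{align*}
S=\{x:|x-\bar\theta_\nu|>2|y-\bar\theta_\nu|+(H+1)t_n\},\qquad T=[\bar\theta_\nu-t_n,\bar\theta_\nu+t_n].
\end{align*}
For $x\in S$ and $x'\in T$, the triangle inequality gives $|x-y|\geq|x'-y|+Ht_n$. Thus $\ell(x)/\ell(x')\leq e^{-H^2t_n^2/(2v^2)}\leq n^{-\lambda-3}$. Also $\pi_\nu(T)\geq2p_{\min}t_nn^{-\lambda}$. By \eqref{eq:bayes}, the conditional probability of $S$ is $O(n^{-2})$. If $\theta_\nu\notin S$, then the bound $|y-\bar\theta_\nu|\leq3\sigma_0t_n+2|e_\nu|$ gives
\begin{align*}
|\Delta_\nu|\leq(6\sigma_0+H+1)t_n+4|e_\nu|.
\end{align*}
Integrating out the conditioning variables and summing over the $q\leq n$ indices, we find that the event that $|\tau-1|\leq\gamma$ and (i) fails has posterior probability $O(1/n)$.

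\medskip\noindent\emph{Step 3: assertion (ii).} Keep the same conditioning. Suppose in addition that $\nu\notin\Lambda_0$ and $|\bar\theta_\nu|+|e_\nu|\leq\gamma t_n$, which is a condition on the conditioning variables only. As $Z_\nu^2\leq4\log n$,
\begin{align*}
\frac{y^2}{2v^2}\leq\frac{1+\gamma}2\left(|Z_\nu|+\frac{\gamma\sqrt{2\log n}}{\sigma_0}\right)^2\leq\frac{Z_\nu^2}2+C'\gamma\log n,
\end{align*}
where $C'$ depends only on $\sigma_0$. Fix $\gamma=\min\{1/2,\kappa/C'\}$. Then $1/\ell(0)\leq2^{|\bj|}n^{2\kappa}$ by \eqref{eq:noise}, and the conditional probability of $\theta_\nu\neq0$ is at most
\begin{align*}
\frac{\omega_\nu\int\ell(x)p(x)\,dx}{(1-\omega_\nu)\ell(0)}\leq\frac{2\omega_\nu p_{\max}\sqrt{2\pi}\,v}{\ell(0)}\lesssim2^{-\mu|\bj|}n^{2\kappa-1/2}.
\end{align*}
Integrating and summing as before, the event that $|\tau-1|\leq\gamma$ and (ii) fails has posterior probability
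\begin{align*}
\lesssim n^{2\kappa-1/2}\sum_{\bj}2^{(1-\mu)|\bj|}\lesssim n^{2\kappa-1/2}q^{1-\mu}\leq n^{-\kappa}.
\end{align*}
Adding the bounds of the three steps to $P_0(\Omega^c)$ completes the proof.
\end{proof}

\subsection{Proofs of the remaining results}
Neither proof in this subsection is needed for Theorem \ref{th:main} or Corollary \ref{cor:yrr}.

\begin{proof}[Proof of Proposition \ref{prop:false}]
By \eqref{eq:range}, $\alpha^*>d/2$ on $\mathbb{A}_{\bz}$, so $\eta+1>d/2$. Take all $\alpha_l$ equal to some $\alpha$ with $d/2<\alpha<\min\{\eta+1,d^2-d/2\}$. Then $\ba\in\mathbb{A}_{\bz}$. In some direction, say the first, $2^{J_1}\lesssim t_n^{-1/d}$. Let $\bj=(J_1,N_2,\dotsc,N_d)$ and $f_0=R2^{-(\alpha/d+1/2)|\bj|}\psi_{\bj,\bz}$, which satisfies \eqref{eq:besov}. Every $f$ in the support of the prior is orthogonal to $\psi_{\bj,\bz}$, so
\begin{align*}
\|f-f_0\|_\infty\geq\frac{|\langle f_0,\psi_{\bj,\bz}\rangle|}{\|\psi_{\bj,\bz}\|_1}\gtrsim2^{-\alpha J_1/d}\gtrsim t_n^{\alpha/d^2}.
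\end{align*}
This is of larger order than $\epsilon_{n,\bz}=t_n^{2\alpha/(2\alpha+d)}$, because $2\alpha+d<2d^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
In case (F) of the proof of Lemma \ref{lem:design}, the construction of $\bar f$ and the estimate \eqref{eq:block} need only $2^J=o(m)$. So $\bb=\bz$, $G_{\nu\nu}=1+o(1)$ and \eqref{eq:bar} holds, and Proposition \ref{prop:key} applies. For $\nu\notin\Lambda_0$, its two conclusions combine into
\begin{align*}
|\Delta_\nu|\lesssim\min\{t_n,|\bar\theta_\nu|\}+|e_\nu|.
\end{align*}
Indeed, either $|\bar\theta_\nu|+|e_\nu|\leq\gamma t_n$ and $\Delta_\nu=-\bar\theta_\nu$, or $t_n$ is bounded by a multiple of the right hand side and (i) suffices.

Let $\|\bD\|_*=\sum_j2^{j/2}\max_k|\Delta_{j,k}|$. By \eqref{eq:block}, $2^{j/2}|e_{j,k}|\lesssim(2^J/n)\|\bD\|_*$, so $\|\be\|_*\lesssim(J2^J/n)\|\bD\|_*=o(1)\|\bD\|_*$. Absorbing this term, and using \eqref{eq:level}, \eqref{eq:decay} and (i) on $\Lambda_0$, we get
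\begin{align*}
\|f-\bar f\|_\infty\lesssim\|\bD\|_*\lesssim t_n+\sum_{j\geq0}\min\{2^{j/2}t_n,2^{-\alpha j}\}\lesssim\epsilon_{n,0}.
\end{align*}
Finally, $\|\bar f-f_0\|_\infty\lesssim2^{-\alpha J}\lesssim\epsilon_{n,0}$.
\end{proof}

\section{Technical lemma}\label{sec:lemma}
\begin{lemma}\label{lem:design}
Assume \eqref{eq:trunc}, and let $f_0\in\mathcal{H}^{\ba}(R,B)$ with $\ba\in\mathbb{A}_{\bz}$. There is an $\bar f\in V$, depending only on $f_0$ and the design, such that \eqref{eq:gram} and \eqref{eq:bar} hold for large $n$. Under (R) they hold with probability at least $1-1/n$.
\end{lemma}
\begin{proof}
In both cases we take $\bar f=Pf_0$ with $P=P^1\cdots P^d$, where $P^l$ is a projection onto $V_J$ that acts in the variable $x_l$ and is uniformly bounded in the supremum norm. Any such choice gives \eqref{eq:bar}. To see this, note that operators acting in different variables commute, so that $PK_{\boldsymbol{J}}=K_{\boldsymbol{J}}$ for $\boldsymbol{J}=(J,\dotsc,J)$. Also $(I-K_j^l)PK_j^l=0$, because $P^lK_j^l=K_j^l$ if $j\leq J$ and $K_j^lP=P$ if $j>J$. Hence
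\begin{align*}
f_0-\bar f=(I-P)(f_0-K_{\boldsymbol{J}}f_0),\qquad\bar f-K_j^l\bar f=(I-K_j^l)P(f_0-K_j^lf_0),
\end{align*}
and \eqref{eq:bar} follows from \eqref{eq:proj} and \eqref{eq:class}. It remains to choose $P$ and to check \eqref{eq:gram}.

\medskip\noindent\emph{Case (F).} Consider the $l$th list $x_1,\dotsc,x_m$, with empirical inner product $\langle\cdot,\cdot\rangle_m$. For Lipschitz $g$, integration by parts gives Koksma's inequality
\begin{align}\label{eq:koksma}
\Big|\frac1m\sum_ig(x_i)-\int_0^1g\Big|=\Big|\int_0^1\{x-F(x)\}g'(x)\,dx\Big|\lesssim\frac{\|g'\|_1}m.
\end{align}
Let $\chi_{j,k}$ and $\chi_{j',k'}$ be father or mother wavelets of levels $j,j'\leq J$. By \eqref{eq:wav}, the derivative of their product has $L_1$-norm $\lesssim2^{(j+j')/2}$. For given $j,k,j'$, the product vanishes for all but $O(1+2^{j'-j})$ values of $k'$. Therefore
\begin{align}\label{eq:block}
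\sum_{k'}\big|\langle\chi_{j,k},\chi_{j',k'}\rangle_m-\langle\chi_{j,k},\chi_{j',k'}\rangle\big|\lesssim2^{(j'-j)/2}\,\frac{2^J}m.
\end{align}
Summing over $j'$, the univariate wavelet Gram matrix $\bG^l$ satisfies $\|\bG^l-\bI\|_\infty\lesssim2^{3J/2}/m$. This tends to zero, as $2^J\lesssim\sqrt m$. Since $\bG$ is the Kronecker product of the $\bG^l$,
\begin{align*}
\|\bG-\bI\|_\infty\leq\prod_l(1+\|\bG^l-\bI\|_\infty)-1=o(1).
\end{align*}

Let $P^l$ be the least squares projection onto $V_J$ for this list. By \eqref{eq:block} with $j=j'=J$, the Gram matrix $\boldsymbol{\Gamma}$ of the $\varphi_{J,k}$ satisfies $\|\boldsymbol{\Gamma}-\bI\|_\infty\leq1/2$, so $\|\boldsymbol{\Gamma}^{-1}\|_\infty\leq2$. Applying \eqref{eq:koksma} to $|\varphi_{J,k}|$ gives $|\langle g,\varphi_{J,k}\rangle_m|\lesssim2^{-J/2}\|g\|_\infty$. The coefficients of $P^lg$ in the basis $\{\varphi_{J,k}\}$ are thus $\lesssim2^{-J/2}\|g\|_\infty$, and $\|P^lg\|_\infty\lesssim\|g\|_\infty$ by \eqref{eq:wav}. For a product design, $P$ is the least squares projection onto $V$, so $\bb=\bz$.

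\medskip\noindent\emph{Case (R).} Take $P^l=K_J^l$. We use Bernstein's inequality (Theorem 3.1.7 of \cite{gn2016}): an average of $n$ independent copies of a variable with second moment at most $w$ and absolute value at most $A$ deviates from its mean by more than $x$ with probability at most $2\exp\{-nx^2/(2w+2Ax)\}$.

The $\nu$th absolute row sum of $\bG-\bI$ is the maximum of $\langle\psi_\nu,h\rangle_n-\langle\psi_\nu,h\rangle$ over the $2^q$ functions $h=\sum_{\nu'\in\Lambda}\pm\psi_{\nu'}$. By \eqref{eq:level}, both $\|h\|_\infty$ and $\|\psi_\nu\|_\infty$ are $\lesssim\sqrt q$, so $\psi_\nu h$ has second moment and supremum norm $\lesssim q$. Since $n/q\asymp q\log n$,
\begin{align*}
P_0\{\|\bG-\bI\|_\infty>(\log n)^{-1/4}\}\leq2q\,2^qe^{-cq\sqrt{\log n}}=o(1/n).
\end{align*}
Next, with $g=\bar f-f_0$, the function $\psi_\nu g$ has mean zero, second moment at most $\|g\|_\infty^2$ and supremum norm $\lesssim\sqrt q\|g\|_\infty$. As $\sqrt q\,t_n\to0$, we get $P_0(|b_\nu|>3t_n\|g\|_\infty)\leq n^{-4}$. Finally $\|g\|_\infty=o(1)$ by \eqref{eq:range} and \eqref{eq:bar}, and a union bound over $\nu$ gives \eqref{eq:gram}.
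\end{proof}

\begin{thebibliography}{99}
\bibitem{castillo2014} Castillo, I. (2014). On Bayesian supremum norm contraction rates. \emph{Ann. Statist.} \textbf{42}, 2058--2091.
\bibitem{csv} Castillo, I., Schmidt-Hieber, J. and van der Vaart, A. (2015). Bayesian linear regression with sparse priors. \emph{Ann. Statist.} \textbf{43}, 1986--2018.
\bibitem{cc} Chen, X. and Christensen, T. (2015). Optimal uniform convergence rates and asymptotic normality for series estimators under weak dependence and weak conditions. \emph{J. Econometrics} \textbf{188}, 447--465.
\bibitem{cdv} Cohen, A., Daubechies, I. and Vial, P. (1993). Wavelets on the interval and fast wavelet transforms. \emph{Appl. Comput. Harmon. Anal.} \textbf{1}, 54--81.
\bibitem{gn2011} Gin\'e, E. and Nickl, R. (2011). Rates of contraction for posterior distributions in $L^r$-metrics, $1\leq r\leq\infty$. \emph{Ann. Statist.} \textbf{39}, 2883--2911.
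\bibitem{gn2016} Gin\'e, E. and Nickl, R. (2016). \emph{Mathematical Foundations of Infinite-Dimensional Statistical Models}. Cambridge University Press.
\bibitem{hrs} Hoffmann, M., Rousseau, J. and Schmidt-Hieber, J. (2015). On adaptive posterior concentration rates. \emph{Ann. Statist.} \textbf{43}, 2259--2295.
\bibitem{huang} Huang, J. Z. (2003). Local asymptotics for polynomial spline regression. \emph{Ann. Statist.} \textbf{31}, 1600--1635.
\bibitem{lounici} Lounici, K. (2008). Sup-norm convergence rate and sign concentration property of Lasso and Dantzig estimators. \emph{Electron. J. Stat.} \textbf{2}, 90--102.
\bibitem{naulet} Naulet, Z. (2018). Adaptive Bayesian density estimation in sup-norm. arXiv:1805.05816.
\bibitem{peng} Peng, J. (2026). Sup-norm convergence rates of nonparametric least squares estimators via local perturbations. arXiv:2612.09358.
\bibitem{rr} Ro\v{c}kov\'a, V. and Rousseau, J. (2021). Ideal Bayesian spatial adaptation. arXiv:2105.12793.
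\bibitem{roth} Roth, K. F. (1954). On irregularities of distribution. \emph{Mathematika} \textbf{1}, 73--79.
\bibitem{shz} Schmidt-Hieber, J. and Zamolodtchikov, P. (2024). Local convergence rates of the nonparametric least squares estimator with applications to transfer learning. \emph{Bernoulli} \textbf{30}, 1845--1877.
\bibitem{yg2016} Yoo, W. W. and Ghosal, S. (2016). Supremum norm posterior contraction and credible sets for nonparametric multivariate regression. \emph{Ann. Statist.} \textbf{44}, 1069--1102.
\bibitem{yrr} Yoo, W. W., Rivoirard, V. and Rousseau, J. (2017). Adaptive supremum norm posterior contraction: wavelet spike-and-slab and anisotropic Besov spaces. arXiv:1708.01909.
\end{thebibliography}
\end{document}
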